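\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bA}{\bm A}\newcommand{\bB}{\bm B}\newcommand{\bC}{\bm C}
\newcommand{\bD}{\bm D}\newcommand{\bG}{\bm G}\newcommand{\bH}{\bm H}
\newcommand{\bI}{\bm I}\newcommand{\bM}{\bm M}\newcommand{\bP}{\bm P}
\newcommand{\bR}{\bm R}\newcommand{\bU}{\bm U}\newcommand{\bV}{\bm V}
\newcommand{\bW}{\bm W}\newcommand{\bX}{\bm X}\newcommand{\bZ}{\bm Z}
\newcommand{\ba}{\bm a}\newcommand{\bb}{\bm b}\newcommand{\bd}{\bm d}
\newcommand{\be}{\bm e}\newcommand{\bg}{\bm g}\newcommand{\bmm}{\bm m}
\newcommand{\bu}{\bm u}\newcommand{\bv}{\bm v}\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}\newcommand{\by}{\bm y}\newcommand{\bz}{\bm z}
\newcommand{\bxi}{\bm\xi}\newcommand{\bXi}{\bm\Xi}
\newcommand{\bGa}{\bm\Gamma}\newcommand{\bPi}{\bm\Pi}
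\newcommand{\HH}{^{\mathsf H}}\newcommand{\TT}{^{\mathsf T}}
\newcommand{\E}{\mathbb E}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}\newcommand{\cL}{\mathcal L}\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\Diag}{\operatorname{Diag}}

\begin{document}
\title{Configuring Intelligent Reflecting Surface in General Channels: A Sharp Threshold for Blind Beamforming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many power measurements are needed to configure an intelligent reflecting surface (IRS) with $N$ elements when the channel may be wideband, multi-antenna and fading. The answer jumps from nearly linear to quadratic in $N$ at one value of the performance target. Let $\alpha_K$ be the fraction of the optimal signal-to-noise ratio (SNR) that semidefinite relaxation guarantees with perfect channel knowledge and $K$ phase choices; it is $2/\pi$ for one-bit and two-bit surfaces and tends to $\pi/4$. Every fraction below $\alpha_K$ can be guaranteed blindly with $O(N\log^5N)$ adaptive measurements. For even $K$, every fraction above $\alpha_K$ requires $\Omega(N^2)$ measurements, the cost of learning the whole channel correlation matrix. This converse holds for all adaptive algorithms, even with exact measurements and unlimited computation. Methods that choose their samples in advance need $\Omega(N^2)$ measurements for every constant fraction.
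\end{abstract}

\section{Introduction}

\IEEEPARstart{H}{ow many} phase configurations must be tried before an intelligent reflecting surface (IRS) can be set well, if received power is the only feedback? Ren \emph{et al.}~\cite{Ren}, building on RFocus~\cite{RFocus}, showed that $O(N^2\log^3N)$ random samples give an IRS with $N$ elements a quadratic boost of signal-to-noise ratio (SNR) without channel state information (CSI). Their guarantee concerns one static narrowband link, whose power is a rank-one quadratic form in the reflection coefficients. The power reported in a deployed network differs in three respects:
\begin{enumerate}
\item[i.] It is averaged over many subcarriers. The field test in \cite{Ren} spans 200 MHz.
\item[ii.] It is summed over antennas and streams. The same test includes a $64\times4$ link.
\item[iii.] It is averaged over fading, which may be correlated across the elements.
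\end{enumerate}
The power is then a positive semidefinite (PSD) quadratic form of arbitrary rank, with order $N^2$ unknown parameters. This setting tests the premise of blind beamforming, namely that a good configuration is cheaper to find than the channel itself. We show that the premise holds below an explicit performance level and fails above it.

Later work has extended the method of \cite{Ren} to weak direct paths and Rician fading \cite{LaiAdaptive} and to several users \cite{Xu}. Adaptive gradient sampling is analyzed in \cite{LaiBandit}, where the guarantee is stationarity. For a binary surface and a single-antenna link, \cite{BORN} approaches the optimum with $O(N\log N)$ samples by exploiting low rank. Another line of work estimates the channel correlation matrix from random power samples and then optimizes the phases \cite{Yan,Sun}. To our knowledge, no published method guarantees a constant fraction of the optimum for arbitrary rank with $o(N^2)$ samples, and no quadratic converse for adaptive methods is known.

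When the correlation matrix is given, semidefinite relaxation (SDR) guarantees the fraction $2/\pi$ for binary phases \cite{Nesterov}, and a fraction $\alpha_K$ for $K$ phases \cite{SZY}. Exceeding $2/\pi$ is NP-hard \cite{BRS}. This limits computation, and it does not limit the number of measurements. The measurement lower bounds closest to ours concern eigenvectors \cite{SER,KW}, where the power method gives constant accuracy at nearly linear cost. For the maximum cut of a graph, every ratio below one is likewise attainable with a nearly linear number of cut queries \cite{PRW}. General PSD forms turn out to behave differently.

The contributions are as follows.
\begin{itemize}
\item The main result is that, for even $K$, exceeding $\alpha_K$ by any constant takes $\Omega(N^2)$ measurements. It assumes nothing about computation and holds even for arbitrary adaptive linear measurements of the correlation matrix.
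\item We give a polynomial-time blind algorithm that attains any fraction below $\alpha_K$ with $O(N\log^5N)$ power measurements. The threshold is therefore exact.
\item We show that adaptivity is necessary for this saving. A method that samples in $L$ batches, $L$ fixed, needs $\Omega(N^{1+1/L})$ samples, and every method needs $\Omega(N\log N)$.
\end{itemize}

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:blind} states the threshold theorem, examines two baselines and presents the algorithm. Section~\ref{sec:converse} gives the main converse, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\bP_{\mathcal A}$ for the orthogonal projector onto a subspace $\mathcal A$. Logarithms are natural. The field $\F$ is $\mathbb R$ if $K=2$ and $\mathbb C$ otherwise, and $\beta\in\{1,2\}$ is its real dimension. A standard Gaussian vector or rectangular matrix over $\F$ has independent entries with density proportional to $e^{-\beta|w|^2/2}$. Standard Gaussian norm, concentration and net estimates are used as in \cite{Vershynin}.

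\section{System Model}
\label{sec:model}

Each element applies a phase shift $\theta_i$ such that $e^{j\theta_i}$ lies in the set $\Omega_K$ of $K$th roots of unity, $K\ge2$. Put $n=N+1$ and $\bx=(1,e^{j\theta_1},\ldots,e^{j\theta_N})\TT$. The received signal is $Y=\bm h\HH\bx X+Z$, with transmit power $P$ and noise power $\sigma^2$. The vector $\bm h\in\mathbb C^n$ collects the background channel and the $N$ cascaded channels. It is random, and its distribution ranges over subcarriers, antennas and fading states. The average SNR is
\begin{equation}
f(\bx)=\bx\HH\bR\bx,\qquad \bR=\frac{P}{\sigma^2}\E[\bm h\bm h\HH]\succeq\bm0 .
\end{equation}
Every PSD matrix arises in this way, and the model of \cite{Ren} is the rank-one case. A common rotation of $\bx$ leaves $f$ unchanged, so we let $\bx$ range over $\Omega_K^n$. For $K=2$ only $\re\bR$ matters, so we take $\bR\in\F^{n\times n}$. The optimum and its SDR value are
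\begin{equation}
f^\star=\max_{\bx\in\Omega_K^n}f(\bx),\qquad
S=\max\{\tr(\bR\bX):\bX\in\F^{n\times n},\ \bX\succeq\bm0,\ X_{ii}=1\}.
\end{equation}
Clearly $\tr\bR\le f^\star\le S$.

A \emph{sample} applies one configuration $\bx$ and returns $f(\bx)$, the reported average power after the noise floor is removed. Each configuration may depend on all earlier samples. Let $T^\star(N,\alpha)$ be the least $T$ for which some randomized algorithm takes $T$ samples and, for every $\bR\succeq\bm0$, returns $\hat\bx$ with $f(\hat\bx)\ge\alpha f^\star$ with probability at least $2/3$. Finally, define
\begin{equation}
\alpha_2=\frac2\pi,\qquad \alpha_K=\frac{K^2\sin^2(\pi/K)}{4\pi}\quad(K\ge3).
\end{equation}
For a standard Gaussian scalar $w$, direct integration gives
\begin{equation}
\label{eq:alpha}
\E\max_{\omega\in\Omega_K}\re(\bar\omega w)=\sqrt{\alpha_K}.
\end{equation}

\section{Blind Beamforming in General Channels}
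\label{sec:blind}

\begin{theorem}[Threshold]
\label{thm:main}
Fix an even $K$ and a constant $\alpha$. As $N\to\infty$,
\begin{align}
\Omega(N\log N)\le T^\star(N,\alpha)&\le O(N\log^5N) &&\text{if }0<\alpha<\alpha_K,\\
T^\star(N,\alpha)&=\Theta(N^2) &&\text{if }\alpha_K<\alpha\le1 .
\end{align}
\end{theorem}
\begin{IEEEproof}
The first line follows from Theorems~\ref{thm:batch} and~\ref{thm:alg}. The second follows from Lemma~\ref{lem:product} with exhaustive search, and from Theorem~\ref{thm:converse}.
\end{IEEEproof}

Even $K$ covers every $b$-bit phase shifter. Only Theorem~\ref{thm:converse} uses this assumption.

\subsection{Two Baseline Methods}

\subsubsection{Estimate, then optimize}
Samples reveal nothing about the diagonal of $\bR$ beyond its trace. They do give access to the off-diagonal part $\bC$, which is all that matters because $f(\bx)=\tr\bR+\bx\HH\bC\bx$.

\begin{lemma}
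\label{lem:product}
The matrix $\bC$ is determined by $6n^2$ samples. Moreover, suppose that each sample has error at most $\varrho f^\star$. For any $\bv\in\F^n$ and $b\ge1$, $O(nb)$ samples give $\bC\bv$ with error $O(\sqrt n(\varrho+2^{-b}))f^\star\|\bv\|$.
\end{lemma}
\begin{IEEEproof}
As a function of $x_i$ alone, $f(\bx)$ is a constant plus $2\re(\bar x_i(\bC\bx)_i)$. Three well-separated values of $x_i$ (two if $K=2$) therefore give $(\bC\bx)_i$ with error $O(\varrho f^\star)$. Fix $\omega\in\Omega_K$ with $|\omega-1|\ge\sqrt3$. Every $0$--$1$ vector equals $(\bx-\bm1)/(\omega-1)$ for some $\bx\in\Omega_K^n$, so its product with $\bC$ costs $6n$ samples. Taking the coordinate vectors proves the first claim.

Binary expansion writes $\bv$ as a combination of $O(b)$ such vectors, with coefficients of total modulus $O(\|\bv\|)$, plus a remainder with entries $O(2^{-b}\|\bv\|)$. Since $\|\bC\|\le\tr\bR\le f^\star$, the second claim follows.
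\end{IEEEproof}

Once $\bC$ is known, one can solve the SDR and round. We recall the short argument.

\begin{lemma}[\cite{Nesterov,SZY}]
\label{lem:round}
Let $\bU$ be a matrix over $\F$ with $n$ unit rows, let $\bg$ be standard Gaussian, and let $x_i$ be the point of $\Omega_K$ nearest to $(\bU\bg)_i$. Then $\E f(\bx)\ge\alpha_K\tr(\bU\HH\bR\bU)$. In particular, $f^\star\ge\alpha_KS$.
\end{lemma}
\begin{IEEEproof}
Put $\by=\bU\bg$. Symmetry and \eqref{eq:alpha} give $\E[x_i\bar y_i]=\sqrt{\alpha_K}$, and Gaussian regression gives $\E[\bx\by\HH]=\sqrt{\alpha_K}\,\bU\bU\HH$. So $\E[\bx\bx\HH]-\alpha_K\bU\bU\HH$ is the covariance of $\bx-\sqrt{\alpha_K}\by$, and is PSD.
\end{IEEEproof}

\subsubsection{Sampling in batches}
The random-max and conditional sample mean methods of \cite{Ren} draw all their configurations in one batch. More generally, let an algorithm use $L$ batches of prescribed sizes, each chosen after the earlier batches are observed.

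\begin{theorem}
\label{thm:batch}
There is an absolute constant $c>0$ such that, for fixed $K\ge2$ and $\alpha\in(0,1]$ and all large $n$, every $L$-batch algorithm that guarantees the fraction $\alpha$ with probability $2/3$ uses
\begin{equation}
T\ge c\alpha^2Ln\big((\alpha n/56)^{1/L}-1\big)\ge c\alpha^2n\log(\alpha n/56)
\end{equation}
samples.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:batch}.
\end{IEEEproof}

Thus no processing of samples chosen in advance can guarantee a constant fraction with $o(N^2)$ samples. Tradeoffs between rounds and measurements of this kind were studied for matrix recovery in \cite{KW}.

\subsection{Proposed Spectral Balancing Method}

For a Hermitian $\bA$ and positive weights $\bd$, put $\bD=\Diag(\bd)$ and $\bM=\bD^{-1/2}\bA\bD^{-1/2}$. A high power of $\bM$, applied to random vectors, exposes its extreme eigenvectors. These may be concentrated on a few elements, whereas a configuration must have entries of equal modulus. Algorithm~\ref{alg:SB} adjusts $\bd$ until the energy of these vectors is spread in proportion to $\bd$. It does so twice. The first run finds a substitute for the unobservable diagonal of $\bR$, and the second solves the SDR.

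The approach is related to multiplicative-weights solvers for semidefinite programs \cite{AK,LP}, and the update resembles the Lewis-weight iteration \cite{CP}. For accuracy $\epsilon\in(0,1/2)$, take $\gamma=(\epsilon/500)^2$, let $p$ be the least even integer above $40\epsilon^{-1}\log(16n)$, and take $k=O(\gamma^{-2}\log(n/\epsilon))$ and $b=O(\log(n/\epsilon))$ sufficiently large.

\begin{algorithm}[t]
\caption{Spectral Balancing}
\label{alg:SB}
\begin{algorithmic}[1]
\Procedure{Balance}{$\bA$}
\State $d_i\gets1/n$ for all $i$;
\Loop
\State draw a standard Gaussian $\bGa\in\F^{n\times k}$ and compute $\hat\bXi\approx\bM^{p/2}\bGa$ by Lemma~\ref{lem:product};
\State $\nu^\circ_i\gets\|\text{row $i$ of }\hat\bXi\|^2/\|\hat\bXi\|_F^2$, \ $\hat\nu_i\gets(\nu_i^\circ+\gamma/n)/(1+\gamma)$, \ $\mu_i\gets d_i/\tr\bD$;
\State \textbf{if} $\sum_i\sqrt{\mu_i\hat\nu_i}\ge1-2\gamma$ \textbf{then return} $(\bD,\hat\bXi)$;
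\State $d_i\gets d_i^{p/(p+1)}\hat\nu_i^{1/(p+1)}$ for all $i$;
\EndLoop
\EndProcedure
\State $(\bD,\hat\bXi)\gets\textsc{Balance}(\bC)$, \ $\bD_0\gets(4\|\hat\bXi\|_F^2/k)^{1/p}\bD$;
\State $(\bD,\hat\bXi)\gets\textsc{Balance}(\bC+\bD_0)$, and normalize the rows of $\hat\bXi$ to get $\bU$;
\State round $\bU$ as in Lemma~\ref{lem:round} $O(\epsilon^{-1}\log n)$ times and sample each result;
\State \textbf{output:} the result with the largest sample.
\end{algorithmic}
\end{algorithm}

If a call makes more than $1+2p\gamma^{-1}\log n$ passes, or meets $\hat\bXi=\bm0$, the algorithm stops with an arbitrary output. A zero row is normalized to an arbitrary unit row.

\begin{theorem}
\label{thm:alg}
For every $K\ge2$ and $\bR\succeq\bm0$, Algorithm~\ref{alg:SB} uses $O(\epsilon^{-8}n\log^5(n/\epsilon))$ samples and polynomial time. With probability at least $1-1/n$,
\begin{equation}
f(\hat\bx)\ge(\alpha_K-\epsilon)S .
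\end{equation}
This remains true if each sample has an arbitrary error of at most $c\epsilon^6n^{-3}f^\star$, where $c>0$ is an absolute constant.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:alg}.
\end{IEEEproof}

\begin{remark}
Here $T$ counts configurations. With noisy symbols, each reading must be averaged until it has the stated accuracy. We do not claim a nearly linear bound on the total number of symbols.
\end{remark}

\section{Converse Beyond the SDR Ratio}
\label{sec:converse}

We now construct a channel that hides one excellent configuration. Fix small constants $\eta,\tau,\delta>0$ and let $r=\lceil\delta n\rceil$. Draw the following independently: $\bx^\star$ uniform on $\Omega_K^n$, $\bu$ uniform on the unit sphere of $\F^r$, and standard Gaussian $\bg\in\F^n$ and $\bG\in\F^{n\times r}$. Let $\bW$ be an independent standard Gaussian element of the real space of Hermitian matrices over $\F$, with inner product $\tr(\bX\bX')$. Then $\|\bW\|\le3\sqrt n$ with probability $1-o(1)$. Set
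\begin{equation}
\label{eq:hard}
\bv=\sqrt{1-\tau}\,\bx^\star+\sqrt\tau\,\bg,\qquad
\bV=\bv\bu\HH+\bG(\bI-\bu\bu\HH),\qquad
\bR=\frac{\bV\bV\HH}{n}+\eta\Big(\frac{\bW}{\sqrt n}+3\bI\Big).
\end{equation}
This channel has $r$ strong modes and a weak diffuse part. The mode $\bv$ can be matched almost perfectly by a configuration. The other modes look Gaussian, and by \eqref{eq:alpha} a configuration captures only about $\alpha_K$ of their energy. All modes have nearly the same strength, so the spectrum does not single out $\bv$.

\begin{theorem}
\label{thm:converse}
Let $K$ be even and $\alpha>\alpha_K$. There are constants $\eta,\tau,\delta,\varepsilon>0$ with the following property. Let any algorithm adaptively choose at most $\varepsilon n^2$ Hermitian matrices $\bB$, observe $\tr(\bB\bR)$ exactly for the channel \eqref{eq:hard}, and return $\hat\bx\in\Omega_K^n$. Then, with probability $1-o(1)$, $\bR\succeq\bm0$ and $f(\hat\bx)<\alpha f^\star$.
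\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

\begin{remark}
Counting matrix--vector products would give only $\Omega(N)$ samples. The proof instead shows that $o(N^2)$ linear measurements examine $o(N)$ directions heavily, and otherwise can test only $e^{o(N)}$ candidate vectors. While the hidden mode has small overlap with both, the data are nearly as likely as under a purely Gaussian $\bV$. This forces the overlap to be smaller still, so it can never grow.
\end{remark}

\begin{remark}
A sample is the case $\bB=\bx\bx\HH$. Theorem~\ref{thm:converse} also covers amplitude control, elements that can be switched off, and any noisy reading that can be simulated from $f(\bx)$.
\end{remark}

Hiding a Boolean vector in a subspace is a known source of computational hardness \cite{BKW}, and truncating a likelihood ratio along an adaptive transcript follows \cite{SER}. The new ingredients are the description of scalar measurements in Lemma~\ref{lem:list} and the overlap argument built on it.

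\section{Conclusion}
\label{sec:conclusion}

In general channels, blind beamforming reaches the perfect-CSI guarantee of SDR with a nearly linear number of adaptive power measurements. Any better guarantee costs, up to a constant factor, as many measurements as learning the channel correlation. The results are worst-case and theoretical; structured channels can be easier, and no field test is reported. The exact logarithmic factor, the boundary case $\alpha=\alpha_K$, the converse for odd $K$, and the optimal symbol count under noise remain open.

\appendices

\section{Proof of Theorem \ref{thm:batch}}
\label{app:batch}

We begin with a reduction that is used again in Appendix~\ref{app:converse}. Suppose that $\bR=\bR_0/n+\eta(\bW/\sqrt n+3\bI)$ with $\bR_0$ independent of $\bW$. Fix the random seed of the algorithm, and define its behavior arbitrarily on answers that no PSD matrix produces. By Gram--Schmidt we may assume that its queries $\bB_1,\bB_2,\ldots$ are orthonormal. After removing known terms and rescaling, the answers are
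\begin{equation}
\label{eq:answers}
a_t=\frac{\tr(\bB_t\bR_0)}{\eta\sqrt n}+\xi_t,\qquad \xi_t=\tr(\bB_t\bW).
\end{equation}
A redundant query is replaced by $\bB_t=\bm0$ with an independent $\mathcal N(0,1)$ dummy $\xi_t$. Given $\bR_0$ and the past, $\bB_t$ is fixed and orthogonal to the earlier queries. Hence the $\xi_t$ are i.i.d.\ $\mathcal N(0,1)$ and independent of $\bR_0$.

For the present proof, work with real symmetric matrices; a sample is the query $\re(\bx\bx\HH)$. Take $\eta=1$ and $\bR_0=\lambda\bg\bg\TT$, where $\bg\sim\mathcal N(\bm0,\bI)$ and $\lambda=84/\alpha$. Some configuration has $\re(\bx\HH\bg)\ge\frac12\sum_i|g_i|$. So, with probability $1-o(1)$, we have $\bR\succeq\bm0$, $f^\star\ge\lambda n/7$ and $f(\hat\bx)\le\lambda|\hat\bx\HH\bg|^2/n+6n$. Success then implies $|\hat\bx\HH\bg|^2/n\ge\alpha n/14$. A successful algorithm thus has $\E|\hat\bx\HH\bg|^2/n\ge\alpha n/28$.

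Let $T_l$ be the size of batch $l$, let $I_l$ be the mutual information between $\bg$ and the first $l$ batches, and put $J_l=I_l+1/2$. If $\bX\succeq\bm0$ and $\tr\bX\le1$, then $\E e^{\bg\TT\bX\bg/4}\le e^{1/2}$. If such an $\bX$ is a function of the first $l$ batches, the Donsker--Varadhan inequality gives
\begin{equation}
\label{eq:DV}
\E[\bg\TT\bX\bg]\le4J_l .
\end{equation}
The Gaussian log-Sobolev inequality, applied to the posterior as in \cite{Aras}, bounds $I_l$ by half the expected squared norm of the score. The score is the martingale $\sum_t(2\lambda/\sqrt n)\xi_t\bB_t\bg$. Using \eqref{eq:DV} with $\bX=\bB_t^2$, we get
\[
J_l\le\frac12+\frac{8\lambda^2}{n}\sum_{i\le l}T_iJ_{i-1},\qquad\text{so}\qquad
J_L\le\frac12\prod_{l\le L}\Big(1+\frac{8\lambda^2T_l}{n}\Big)\le\frac12\Big(1+\frac{8\lambda^2T}{Ln}\Big)^L .
\]
Taking $\bX=\re(\hat\bx\hat\bx\HH)/n$ in \eqref{eq:DV} gives $J_L\ge\alpha n/112$, which proves the theorem.

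\section{Proof of Theorem \ref{thm:alg}}
\label{app:alg}

There are $O(p\gamma^{-1}\log n)$ passes, each with $kp/2$ products of $O(nb)$ samples. This gives the stated count. If $\max_{\bx}|\bx\HH\bC\bx|\le\epsilon S/4$, every configuration has $f\ge f^\star-\epsilon S/2$, and Lemma~\ref{lem:round} finishes the proof. Assume otherwise.

\subsection{One Call of \textsc{Balance}}

The weights are geometric means of probability vectors with entries at least $\gamma/(2n)$. Hence $d_i\ge\gamma/(2n)$ and $\tr\bD\le1$ throughout. In both calls,
\[
\|\bM\|\ge\|\bM\|\tr\bD\ge\max_{\bx}|\bx\HH\bA\bx|\ge\epsilon S/4 .
\]
For the second call this uses $\pm\bC\preceq\bD_0$, shown below, and the fact that $\bx\HH\bA\bx$ averages to $\tr\bD_0$.

Let $\bXi=\bM^{p/2}\bGa$ and $\nu_i=(\bM^p)_{ii}/\tr\bM^p$. With probability at least $1-1/(2n)$, in every pass $\|\bGa\|_F^2\le2kn$ and the $i$th row of $\bXi$ has squared norm $(1\pm\gamma/3)k(\bM^p)_{ii}$ for all $i$. Assume this event. Then $\|\bM\|^{p/2}\|\bGa\|_F\le2\sqrt n\|\bXi\|_F$.

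Take $2^{-b}\le c\epsilon^6n^{-3}$. By Lemma~\ref{lem:product}, each product of $\bM$ with a vector $\bw$ has error at most $\zeta\|\bM\|\|\bw\|$, where $\zeta=O(c\epsilon^3n^{-3/2})\le\gamma/(4pn)$. Therefore
\[
\|\hat\bXi-\bXi\|_F\le p\zeta\|\bM\|^{p/2}\|\bGa\|_F\le\frac{\gamma}{2\sqrt n}\|\bXi\|_F .
\]
After scaling to unit Frobenius norm, $\hat\bXi$ and $\bXi$ differ by at most $\gamma/\sqrt n$. It follows that
\begin{equation}
\label{eq:dominate}
\nu_i\le(1+\gamma)\big(\sqrt{\nu_i^\circ}+\gamma/\sqrt n\big)^2\le(1+\gamma)^3\hat\nu_i .
\end{equation}

Consider the scale-invariant potential $\Psi(\bd)=\log\tr\bD+p^{-1}\log\tr\bM^p$. It is at least $\log\|\bA\|$, and initially at most $\log(n^2\|\bA\|)$. To study one update, rescale so that $\bd=\bm\mu$. The update replaces $\bM$ by $\bm E^{1/2}\bM\bm E^{1/2}$, where $\bm E$ is diagonal with entries $(\mu_i/\hat\nu_i)^{1/(p+1)}$. The new weights sum to
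\[
\Sigma=\sum_i\mu_i^{p/(p+1)}\hat\nu_i^{1/(p+1)}\le\Big(\sum_i\sqrt{\mu_i\hat\nu_i}\Big)^{2/(p+1)},
\]
by H\"older's inequality. The Lieb--Thirring inequality states that $\tr(\bM\bm E)^p\le\tr(\bM^p\bm E^p)$ for Hermitian matrices and even $p$ \cite[Ch.~IX]{Bhatia}. With \eqref{eq:dominate}, it shows that $\tr\bM^p$ is multiplied by at most $(1+\gamma)^3\Sigma$. So each update changes $\Psi$ by at most $(2\log(1-2\gamma)+3\gamma)/p\le-\gamma/p$, and the call returns within the allowed number of passes.

On return, $\|\sqrt{\bm\mu}-\sqrt{\hat{\bm\nu}}\|^2\le4\gamma$. By \eqref{eq:dominate} and the definition of $\hat{\bm\nu}$, both $\bm\nu$ and $\bm\nu^\circ$ are within $8\gamma$ of $\hat{\bm\nu}$ in $\ell_1$. Hence $\sqrt{\bm\nu}$ and $\sqrt{\bm\nu^\circ}$ are within $5\sqrt\gamma$ of $\sqrt{\bm\mu}$.

Let $\bZ_0$ be any matrix whose squared row norms are $\bm\nu$ or $\bm\nu^\circ$. Normalize its rows to get $\bU$, and put $\bZ=\Diag(\sqrt{\bm\mu})\bU$. Then $\|\bZ-\bZ_0\|_F\le5\sqrt\gamma$. For every unitary $\bm O$ we obtain
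\begin{equation}
\label{eq:flat}
\frac{\re\tr(\bU\HH\bA\bU\bm O)}{\tr\bD}=\re\tr(\bZ\HH\bM\bZ\bm O)\ge\re\tr(\bZ_0\HH\bM\bZ_0\bm O)-10\sqrt\gamma\,\|\bM\| .
\end{equation}

\subsection{The Two Calls and the Rounding}

In the first call, apply \eqref{eq:flat} with $\bZ_0=\bM^{p/2}/\sqrt{\tr\bM^p}$ and $\bm O=\operatorname{sgn}\bM$, where $\operatorname{sgn}0=1$. The trace on the right is $\tr|\bM|^{p+1}/\tr\bM^p\ge n^{-1/p}\|\bM\|$, so the right side is at least $\|\bM\|/2$. Both $\bU$ and $\bU\bm O$ have unit rows. Cauchy--Schwarz for $\bR$ gives $|\tr(\bU\HH\bC\bU\bm O)|\le S+\tr\bR\le2S$. Thus $\|\bM\|\tr\bD\le4S$. The factor $(4\|\hat\bXi\|_F^2/k)^{1/p}$ lies between $\|\bM\|$ and $(16n)^{1/p}\|\bM\|\le2\|\bM\|$. Consequently $\pm\bC\preceq\bD_0$ and $\tr\bD_0\le8S$.

In the second call $\bA=\bC+\bD_0\succeq\bm0$. Its SDR value is $S'=S-\tr\bR+\tr\bD_0\le9S$, and $S'\le\|\bM\|\tr\bD$. By the power mean inequality,
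\[
\frac{\tr(\bXi\HH\bM\bXi)}{\|\bXi\|_F^2}\ge\Big(\frac{\|\bXi\|_F^2}{\|\bGa\|_F^2}\Big)^{1/p}\ge(4n)^{-1/p}\|\bM\| .
\]
Apply \eqref{eq:flat} with $\bZ_0=\hat\bXi/\|\hat\bXi\|_F$ and $\bm O=\bI$. This gives
\[
\tr(\bU\HH\bA\bU)\ge\big((4n)^{-1/p}-12\sqrt\gamma\big)\|\bM\|\tr\bD\ge(1-\epsilon/20)S',
\]
and so $\tr(\bU\HH\bR\bU)\ge(1-\epsilon/2)S$. By Lemma~\ref{lem:round} and $f\le S$, each rounding reaches $(\alpha_K-3\epsilon/4)S$ with probability at least $\epsilon/4$. Some rounding does so with probability at least $1-1/(2n)$, and sample errors cost less than $\epsilon S/4$ in the final selection.

\section{Proof of Theorem \ref{thm:converse}}
\label{app:converse}

Choose $\eta,\tau\in(0,1/4)$ with $(\alpha_K+7\eta)/(1-2\tau)<\alpha$. We then take $\delta$ sufficiently small, then $\varepsilon$ sufficiently small, and finally $n$ large. Put $q=\lceil\sqrt\varepsilon n\rceil$, $\lambda=\varepsilon^{1/10}$ and $T=\lfloor\varepsilon n^2\rfloor$.

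\subsection{Two Lemmas}

The first lemma says that measurements without heavy directions can test only a short list of vectors. The variance computation in its proof is in the spirit of \cite{BBvH}.

\begin{lemma}
\label{lem:list}
Let $\bB_1,\ldots,\bB_t$ be Hermitian matrices over $\F$, with $t\le\varepsilon n^2$ and $\|\sum_i\bB_i^2\|\le\sqrt\varepsilon n$. Suppose that $\bB_{\bw}=\sum_iw_i\bB_i$ has $\|\bB_{\bw}\|_F\le1$ for all unit $\bw\in\mathbb R^t$. Then there is a set $\cL$ of at most $e^{C_0\lambda n}$ unit vectors, with $C_0$ an absolute constant, such that
\[
\Big(\sum_i(\bz\HH\bB_i\bz)^2\Big)^{1/2}\le\max_{\by\in\cL}|\by\HH\bz|^2+4\lambda\|\bz\|^2\qquad\text{for all }\bz\in\F^n .
\]
A maximum over the empty set is read as zero.
\end{lemma}
\begin{IEEEproof}
Let $\bP_{\bw}$ project onto the eigenvectors of $\bB_{\bw}$ with eigenvalue at least $\lambda$. Let $\mathcal S$ be the set of unit vectors in the range of some $\bP_{\bw}$. Each $\by\in\mathcal S$ equals $\bB_{\bw}\by'$ for some $\bw$ and some $\|\by'\|\le1/\lambda$. So, for a standard Gaussian $\bg$,
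\[
\sup_{\by\in\mathcal S}|\by\HH\bg|\le\|\bm J\|/\lambda,\qquad \bm J=[\bB_1\bg,\ldots,\bB_t\bg].
\]
We have $\bm J\bm J\HH=\Phi(\bg\bg\HH)$ for the linear map $\Phi(\bX)=\sum_i\bB_i\bX\bB_i$. For Hermitian $\bX$, the variance of $\tr(\bX\bg\bg\HH)$ is at most $2\|\bX\|_F^2$. Therefore
\[
\E\|\Phi(\bg\bg\HH-\bI)\|_F^2\le2\Big\|\sum_i\bar\bB_i\otimes\bB_i\Big\|_F^2=2\sum_{i,l}(\tr\bB_i\bB_l)^2\le2t,
\]
because the Gram matrix of the $\bB_i$ has eigenvalues in $[0,1]$. Hence $\E\|\bm J\|^2\le\|\Phi(\bI)\|+\sqrt{2t}\le3\sqrt\varepsilon n$.

Let $\cL$ be a maximal $\lambda$-separated subset of $\mathcal S$. Sudakov's inequality states that $\lambda\sqrt{\log|\cL|}=O(\E\max_{\by\in\cL}\re\by\HH\bg)$. This gives $\log|\cL|=O(\sqrt\varepsilon n/\lambda^4)=O(\lambda n)$.

Finally, the left side of the claim equals $\bz\HH\bB_{\bw}\bz$ for some unit $\bw$, and is thus at most $\|\bP_{\bw}\bz\|^2+\lambda\|\bz\|^2$. If $\bP_{\bw}\bz\ne\bm0$, its direction lies in $\mathcal S$, so $\|\bP_{\bw}\bz\|\le\max_{\by\in\cL}|\by\HH\bz|+\lambda\|\bz\|$. Squaring completes the proof.
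\end{IEEEproof}

Let $\phi$ be the density of $\bv$ relative to the standard Gaussian measure on $\F^n$. The second lemma says that this density is nearly invisible after Gaussian averaging.

\begin{lemma}
\label{lem:smooth}
Let $\cY$ be a $q$-dimensional subspace of $\F^n$ and let $\bz$ be standard Gaussian in $\cY^\perp$. Let $0<s\le1/16$ and $\kappa=\sqrt{1-s}$. For all $\bmm\in\F^n$, all unit $\by$ and all $w>0$,
\begin{align}
\E\,\phi(\bmm+\kappa\bz)&\le\exp(q/\tau+4s\|\bmm\|^2),\label{eq:smooth1}\\
\E\big[\phi(\bmm+\kappa\bz)\mathbf 1\{|\by\HH\bz|^2>w\}\big]&\le4\exp(q/\tau+8s\|\bmm\|^2-w/8).\label{eq:smooth2}
\end{align}
\end{lemma}
\begin{IEEEproof}
For $\omega$ uniform on $\Omega_K$ and $\zeta\in\F$,
\begin{equation}
\label{eq:subg}
\E e^{\beta\re(\bar\omega\zeta)}\le e^{\beta|\zeta|^2/2}.
\end{equation}
For $K=2$ this is $\cosh\zeta\le e^{\zeta^2/2}$. For even $K\ge4$, the odd moments of $\re(\bar\omega\zeta)$ vanish, and the moment of order $2l\ge2$ is at most $|\zeta|^{2l}/2$. The left side is then at most $(1+\cosh2|\zeta|)/2=\cosh^2|\zeta|\le e^{|\zeta|^2}$.

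First let $\bz'$ be standard Gaussian in all of $\F^n$. Then $\E\phi(\bmm+\kappa\bz')$ is the density ratio, at the point $\bmm/\sqrt s$, of the vector $\sqrt s\,\bv+\kappa\bz'$. This vector has the law of $\sqrt{s'}\bx^\star+\sqrt{1-s'}\bz'$ with $s'=s(1-\tau)$. The ratio factors over coordinates, and the factor at $\zeta=m_i/\sqrt s$ is
\[
(1-s')^{-\beta/2}\exp\Big(-\frac{\beta s'(1+|\zeta|^2)}{2(1-s')}\Big)\,
\E\exp\Big(\frac{\beta\sqrt{s'}\re(\bar\omega\zeta)}{1-s'}\Big)
\le\exp\Big(\frac{\beta s'^2|\zeta|^2}{2(1-s')^2}\Big)\le e^{4s|m_i|^2}.
\]
Here we used \eqref{eq:subg} and $-\log(1-s')\le s'/(1-s')$.

Next, $\log\phi(\bx)+\frac\beta2(\tau^{-1}-1)\|\bx\|^2$ is convex in $\bx$, being a log-sum-exp of linear functions. For $\bz''$ standard Gaussian in $\cY$, Jensen's inequality gives $\phi(\bx)\le e^{q/\tau}\E\phi(\bx+\kappa\bz'')$. Since $\bz+\bz''$ is standard Gaussian in $\F^n$, \eqref{eq:smooth1} follows.

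For \eqref{eq:smooth2}, replace $\by$ by its projection onto $\cY^\perp$, so that $\|\by\|\le1$. A Gaussian shift and \eqref{eq:smooth1} give, for $l>0$,
\[
\E\big[\phi(\bmm+\kappa\bz)e^{\beta l\re\by\HH\bz}\big]
=e^{\beta l^2\|\by\|^2/2}\,\E\phi(\bmm+\kappa l\by+\kappa\bz)
\le\exp(q/\tau+8s\|\bmm\|^2+\beta l^2).
\]
Apply Markov's inequality at level $\sqrt{w/2}$ with $l=\sqrt{w/8}$, and sum over the at most four rotations $\pm\by,\pm j\by$.
\end{IEEEproof}

\subsection{Tracking What the Algorithm Has Tested}

Use the reduction \eqref{eq:answers} with $\bR_0=\bV\bV\HH$. Write $\cB_t(\bX)=(\tr\bB_i\bX)_{i\le t}$, so that $\|\cB_t(\bX)\|\le\|\bX\|_F$. With $c_n=1/(\eta\sqrt n)$, the first $t$ answers are
\[
\ba_t=c_n\cB_t(\bV\bV\HH)+\bxi_t,\qquad \bxi_t=(\xi_1,\ldots,\xi_t).
\]
Everything defined below is used only in the analysis.

\emph{Heavy directions.} We maintain an orthonormal family, initially empty. Once $\bB_t$ is chosen, we add unit vectors $\by$ orthogonal to the family with $\by\HH(\sum_{i\le t}\bB_i^2)\by>\sqrt\varepsilon n$, until none remains. Since $\tr\sum_{i\le T}\bB_i^2\le\varepsilon n^2$, at most $q$ vectors are ever added. Let $\bH_t\in\F^{n\times q}$ contain the family in order, padded with zero columns, and let $\bPi_t$ project onto its orthogonal complement.

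\emph{Lists.} Lemma~\ref{lem:list} applies to the matrices $\bPi_t\bB_i\bPi_t$, $i\le t$. Let $\cL_t$ be the union of the resulting lists up to time $t$. Set $\bH_0=\bm0$, $\cL_0=\emptyset$, $\bH_{T+1}=\bH_T$ and $\cL_{T+1}=\cL_T\cup\{\hat\bx/\sqrt n\}$. Making all selections measurably, $\bH_{t+1}$ and $\cL_{t+1}$ are functions of $\ba_t$, and $|\cL_{t+1}|\le(T+1)e^{C_0\lambda n}$.

\emph{Nodes.} We interpolate between successive times so that the overlaps move in small steps. A \emph{node} is a pair $(t,\rho)$ with $0\le t\le T$ and $\rho\in\{0,n^{-5},2n^{-5},\ldots,1\}$. The $O(n^7)$ nodes are ordered lexicographically. Let $\bGa\in\F^{n\times q}$ be an independent standard Gaussian matrix. At each node define
\[
\bH=(1-\rho)\bH_t+\rho\bH_{t+1},\qquad \cY=\operatorname{range}(\bH+n^{-2}\bGa),\qquad \mathcal A=\bV\HH\cY .
\]
Both subspaces have dimension $q$ almost surely. Put
\[
s=\|\bP_{\mathcal A}\bu\|^2,\quad \kappa=\sqrt{1-s},\quad \be=(\bu-\bP_{\mathcal A}\bu)/\kappa,\quad \bmm=\bV\bP_{\mathcal A}\bu,\quad \bz=\bV\be .
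\]
Then $\bv=\bV\bu=\bmm+\kappa\bz$ and $\bz\perp\cY$. Call the node
\begin{align*}
\text{\emph{safe}}\quad&\text{if }s\le\delta^2\text{ and }\max_{\by\in\cL_t}|\by\HH\bz|^2\le\delta^3n,\\
\text{\emph{very safe}}\quad&\text{if }s\le\delta^2/2\text{ and }\max_{\by\in\cL_{t+1}}|\by\HH\bz|^2\le\delta^3n/4 .
\end{align*}
We will show that, with probability $1-o(1)$, every node is very safe.

\begin{lemma}
\label{lem:typical}
Let $\ell=3r\log(3/\delta^3)$. With probability $1-o(1)$ the following event $\mathcal G$ holds.
\begin{enumerate}
\item[(a)] The singular values of $\bV$ lie in $[\sqrt n/2,2\sqrt n]$, $\|\bGa\|\le n$, and $\|\bxi_T\|\le2\sqrt\varepsilon n$.
\item[(b)] At every node, $\bV\HH(\bH+n^{-2}\bGa)$ has least singular value at least $n^{-2}$.
\item[(c)] The first node is safe.
\item[(d)] For all $t$ and all unit $\be\in\F^r$, the vector $\bb_t(\be)=\cB_t(\bV\be\be\HH\bV\HH)$ satisfies $|\bxi_t\TT\bb_t(\be)|\le100\delta^3n\sqrt\ell$ whenever $\|\bb_t(\be)\|\le2\delta^3n$.
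\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (a) is standard: in a basis starting with $\bu$, the columns of $\bV$ are $\bv$ and independent Gaussian vectors, and $\|\bV\HH\bV/n-\bI\|=O(\sqrt\delta)$ with probability $1-o(1)$. Below we condition on a $\bV$ satisfying (a).

For (b), condition also on the answers, so that $\bH$ is fixed. The columns are independent Gaussian vectors with covariance at least $\bI/(4n^3)$, and $q\le r/2$. By Anderson's inequality, a given column is within $n^{-3/2}$ of the span of the others with probability $e^{-\Omega(n)}$. The least singular value is at least the smallest such distance divided by $\sqrt q$. A union bound gives (b).

At the first node $\cY=\operatorname{range}\bGa$. Hence $s\le\|\bGa\HH\bV\bu\|^2/\sigma_{\min}(\bV\HH\bGa)^2=O(q/r)$ with probability $1-o(1)$. This is below $\delta^2$ for small $\varepsilon$, which proves (c).

For (d), fix $\be'$ in a $\delta^3$-net of the unit sphere of size at most $(3/\delta^3)^{2r}$. The entries of $\bb_t(\be')$ are predictable. For $\mu>0$, the exponential martingale inequality shows that
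\[
|\bxi_t\TT\bb_t(\be')|\le\mu\|\bb_t(\be')\|^2/2+\ell/\mu\qquad\text{for all }t,
\]
except with probability $2e^{-\ell}$. With probability $1-o(1)$ this holds on the whole net for both $\mu=\sqrt\ell/n$ and $\mu=\sqrt\ell/(\delta^3n)$.

Since $\|\bb_t(\be')\|\le4n$, the first choice gives the bound $9n\sqrt\ell$ on the net. So the Hermitian form $\be\mapsto\bxi_t\TT\bb_t(\be)$ has norm at most $18n\sqrt\ell$. Now let $\|\bb_t(\be)\|\le2\delta^3n$ and let $\be'$ be the nearest net point. Then $\|\bb_t(\be')\|\le10\delta^3n$, so the second choice gives $51\delta^3n\sqrt\ell$ at $\be'$. Moving from $\be'$ to $\be$ adds at most $36\delta^3n\sqrt\ell$.
\end{IEEEproof}

\subsection{A Safe Node Is Very Safe}

\begin{lemma}
\label{lem:barrier}
For each node, the probability that $\mathcal G$ holds and the node is safe but not very safe is $e^{-\Omega(n)}$, uniformly over nodes and algorithms.
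\end{lemma}
\begin{IEEEproof}
Fix the node and write $\ba=\ba_t$ and $\cB=\cB_t$. Let $\mathbb Q$ be the law under which $\bV$ is standard Gaussian and independent of $\bu$, with $\bGa$ as before. The true law of $(\bV,\bu)$ has density $\phi(\bV\bu)$ relative to $\mathbb Q$. Given $\bV$, the answers have density
\[
L_{\ba}(\bV\bV\HH)=(2\pi)^{-t/2}\exp\big(-\tfrac12\|\ba-c_n\cB(\bV\bV\HH)\|^2\big),
\]
where $\cB$ is determined by $\ba$. Put $\bV_\circ=\bV(\bI-\be\be\HH)$, so that $\bV\bV\HH=\bV_\circ\bV_\circ\HH+\bz\bz\HH$. Define
\[
\bar L_{\ba}=\E_{\tilde\bz}L_{\ba}(\bV_\circ\bV_\circ\HH+\tilde\bz\tilde\bz\HH),
\]
where $\tilde\bz$ is a fresh standard Gaussian vector in $\cY^\perp$.

\emph{Step 1: resampling $\bz$ barely changes the likelihood.} Suppose that $\mathcal G$ holds and the node is safe. Then $\|\bz\|\le2\sqrt n$. Since $\bz\perp\cY$, we have $\|\bH\HH\bz\|\le\|\bz\|/n$. The nonzero columns of $\bH_t$ are columns of $\bH$, so $\|\bz-\bPi_t\bz\|\le\|\bz\|/n$. Lemma~\ref{lem:list} now gives
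\[
\|\cB(\bz\bz\HH)\|\le\delta^3n+16\lambda n+8\le2\delta^3n .
\]
Let $\bw=\cB(\tilde\bz\tilde\bz\HH)-\cB(\bz\bz\HH)$. By Jensen's inequality,
\[
\log\frac{\bar L_{\ba}}{L_{\ba}(\bV\bV\HH)}\ge\E_{\tilde\bz}\big[c_n\bxi_t\TT\bw-\tfrac12c_n^2\|\bw\|^2\big].
\]
The vector $\cB(\tilde\bz\tilde\bz\HH)$ has mean $\cB(\bP_{\cY^\perp})$, of norm at most $\sqrt n$, and its second moment is at most $n+2t\le3\varepsilon n^2$. Using parts (a) and (d) of Lemma~\ref{lem:typical}, we obtain
\begin{equation}
\label{eq:LR}
L_{\ba}(\bV\bV\HH)\le e^{\Delta n}\bar L_{\ba},\qquad
\Delta=\frac{200\delta^3\sqrt{\delta\log(3/\delta^3)}+2\sqrt\varepsilon}{\eta}+\frac{4\delta^6+3\varepsilon}{\eta^2}.
\end{equation}
Also $\|\bmm\|^2\le4ns$. It therefore suffices to bound the event $\mathcal E$ on which \eqref{eq:LR} holds, $s\le\delta^2$, $\|\bmm\|^2\le4\delta^2n$, and the node is not very safe.

\emph{Step 2: change of measure.} The event $\mathcal E$ is determined by $(\bV,\bu,\bGa,\ba)$, and
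\begin{equation}
\label{eq:change}
\PP\{\mathcal E\}=\int\E_{\mathbb Q}\big[\phi(\bmm+\kappa\bz)L_{\ba}(\bV\bV\HH)\mathbf 1_{\mathcal E}\big]\,d\ba
\le e^{\Delta n}\int\E_{\mathbb Q}\big[\bar L_{\ba}\,\phi(\bmm+\kappa\bz)\mathbf 1_{\mathcal E}\big]\,d\ba .
\end{equation}
Inside the integral, fix $\ba$ and $\bGa$. This fixes $\cY$ and $\cL_{t+1}$. The vector $\be$ is a function of $\bu$ and $\bP_{\cY}\bV$, while $\bP_{\cY^\perp}\bV$ is Gaussian and independent of both under $\mathbb Q$. Hence $\bz$ is standard Gaussian in $\cY^\perp$ and independent of $(\bV_\circ,\bu)$. The quantities $s$, $\bmm$ and $\bar L_{\ba}$ depend only on $(\bV_\circ,\bu)$, because $\mathcal A=\bV_\circ\HH\cY$ and $\bmm=\bV_\circ\bP_{\mathcal A}\bu$.

On $\mathcal E$, either $s>\delta^2/2$, or $|\by\HH\bz|^2>\delta^3n/4$ for some $\by\in\cL_{t+1}$. Integrating over $\bz$ with Lemma~\ref{lem:smooth} gives
\[
\E_{\bz}\big[\phi(\bmm+\kappa\bz)\mathbf 1_{\mathcal E}\big]\le e^{q/\tau+32\delta^4n}\Big(\mathbf 1\{s>\delta^2/2\}+4|\cL_{t+1}|e^{-\delta^3n/32}\Big).
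\]

\emph{Step 3: symmetry.} By the independence just shown, $\bar L_{\ba}$ is the conditional expectation of $L_{\ba}(\bV\bV\HH)$ given $(\bV_\circ,\bu,\bGa)$. So $\int\E_{\mathbb Q}[\bar L_{\ba}]\,d\ba=1$. Likewise, $\int\E_{\mathbb Q}[\bar L_{\ba}\mathbf 1\{s>\delta^2/2\}]\,d\ba$ is the probability that $s>\delta^2/2$ when the algorithm runs on a purely Gaussian $\bV$. In that experiment $\bu$ is uniform and independent of $\mathcal A$. Since $q/r\le\delta^2/100$ for small $\varepsilon$, concentration on the sphere bounds this probability by $e^{-\delta^2r/32}\le e^{-\delta^3n/32}$. Substituting into \eqref{eq:change},
\[
\PP\{\mathcal E\}\le5(T+1)\exp\big(\Delta n+q/\tau+32\delta^4n+C_0\lambda n-\delta^3n/32\big).
\]
The terms of $\Delta+32\delta^4$ that do not involve $\varepsilon$ are $o(\delta^3)$ as $\delta\to0$. All the remaining positive terms, divided by $n$, vanish as $\varepsilon\to0$ for large $n$. The exponent is therefore at most $-\delta^3n/64$.
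\end{IEEEproof}

\subsection{Completing the Proof}

By Lemmas~\ref{lem:typical} and~\ref{lem:barrier} and a union bound, with probability $1-o(1)$ the event $\mathcal G$ holds and every safe node is very safe. Assume this.

Between consecutive nodes, $\bV\HH(\bH+n^{-2}\bGa)$ changes by at most $2n^{-9/2}$. By Lemma~\ref{lem:typical}(b), the projector $\bP_{\mathcal A}$ changes by $O(n^{-5/2})$. Starting from a very safe node, $s$ and $\bz$ thus change by $O(n^{-2})$. The list used for safety at the next node is contained in $\cL_{t+1}$, so that node is safe. The first node is safe, and by induction all nodes are very safe.

At the last node $\hat\bx/\sqrt n$ belongs to the list. Therefore
\begin{equation}
\label{eq:miss}
|\hat\bx\HH\bv|\le\sqrt n\,\|\bmm\|+|\hat\bx\HH\bz|\le2\delta n+\delta^{3/2}n\le3\delta n .
\end{equation}

It remains to bound what the other modes can offer. We have
\[
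\max_{\bx\in\Omega_K^n}\|\bG\HH\bx\|=\max_{\|\bw\|=1}F(\bG\bw),\qquad F(\by)=\sum_i\max_{\omega\in\Omega_K}\re(\bar\omega y_i).
\]
The function $F$ is $\sqrt n$-Lipschitz, and $\E F(\bG\bw)=n\sqrt{\alpha_K}$ by \eqref{eq:alpha}. Apply Gaussian concentration on a $\delta$-net of at most $(3/\delta)^{2r}$ vectors $\bw$, and use $\|\bG\|\le2\sqrt n$. With probability $1-o(1)$,
\[
\max_{\bx\in\Omega_K^n}\|\bG\HH\bx\|\le n\big(\sqrt{\alpha_K}+2\delta+\sqrt{5\delta\log(3/\delta)}\big).
\]
Also $\bV\bV\HH\preceq\bv\bv\HH+\bG\bG\HH$, and the diffuse part of $\bR$ lies between $\bm0$ and $6\eta\bI$ with probability $1-o(1)$. Together with \eqref{eq:miss}, this gives $\bR\succeq\bm0$ and, for small $\delta$,
\[
f(\hat\bx)\le(\alpha_K+7\eta)n .
\]
On the other hand, with probability $1-o(1)$,
\[
f^\star\ge f(\bx^\star)\ge|\bv\HH\bx^\star|^2/n\ge(1-2\tau)n .
\]
By the choice of $\eta$ and $\tau$, $f(\hat\bx)<\alpha f^\star$. All estimates are uniform over deterministic algorithms, so they hold for randomized algorithms as well.

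\end{document}
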